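# Radiative Heat Transfer with Scattering: Uniqueness, Existence, and Hyperbolicity of the Entropy Production Closure

Claude

*Autonomous unpublished manuscript*

Moment equations for non-gray radiation can be closed by minimizing the entropy production rate. We show that any amount of scattering destroys the convexity of this rate, but that the associated Lagrange functional is convex in the variable $\ln(1+n)$, where $n$ is the photon number. The closure therefore selects a unique distribution for general spectra, phase functions, and numbers of moments. In gray matter with isotropic scattering, the minimum is attained for all realizable moments if and only if the albedo is at most $3/5$. On their regular states, the moment equations are hyperbolic at every order without scattering, and for two moments in plane geometry with arbitrary scattering. At higher order, scattering can produce complex characteristic velocities arbitrarily near equilibrium. We finally give a modified closure that is always symmetric hyperbolic, obeys the second law, and keeps the Rosseland and Planck means.

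## 1. Introduction

A moment model replaces the distribution of photons over frequency and direction by a few of its averages. Its equations contain fluxes and mean absorption coefficients, which a closure has to supply. To be usable, the closure must define these quantities unambiguously and lead to hyperbolic equations.

Entropy maximization meets both demands (cf. Levermore (1996) and Monreal & Frank (2008)). However, it misses the Rosseland mean, a defect that motivates additional frequency moments (cf. Struchtrup (1997)). More recent hyperbolic closures, based on $\varphi$-divergences (Abdelmalik et al. (2023)) or neural networks (Kim & Lin (2026)), address the angular distribution rather than the spectral means.

Building on Kohler (1948), Christen & Kassubek (2009) proposed to minimize the entropy production rate. Christen, Kassubek & Gati (2010) included scattering and derived the Rosseland and Planck limits; the method is reviewed in Christen & Kassubek (2014). The 2010 work rests uniqueness on the convexity known for vanishing scattering, and leaves finite scattering open. It examines hyperbolicity for particular two-moment Eddington factors. We know of no general result on these questions, or on the existence of the minimizer.

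After the definitions in Sect. 2, we prove uniqueness in Sect. 3. The minimum need not be attained, because energy can escape into a condensate. Such effects are familiar from entropy maximization (cf. Caflisch & Levermore (1986), Borwein & Lewis (1993), and Junk (1998)). Section 4 determines the albedo at which they set in here. Section 5 treats hyperbolicity, whose failure near equilibrium resembles that found by Cai et al. (2014) for Grad's 13 moments. Section 6 gives a remedy.

## 2. Basics of the Entropy Production Closure

We put $c=1$, $\xi=h\nu/k_BT$, and $b=1/(e^\xi-1)$, and drop constant prefactors. Brackets $\langle\cdot\rangle$ denote the average over directions $\Omega$, a prime refers to a second direction, and $\mu=\Omega_3$. The photon number $n(\xi,\Omega)>0$ obeys

$$\partial_tn+\Omega\cdot\nabla n=\mathcal L(b-n),\qquad \mathcal L\varphi=\kappa\varphi+\sigma\big(\varphi-\langle p\,\varphi'\rangle'\big).\tag{1}$$

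The spectra $\kappa(\xi)$, $\sigma(\xi)$ and the normalized phase function $p(\xi,\Omega\cdot\Omega')$ are nonnegative, measurable, and bounded. We assume $\kappa_*:=\operatorname{ess\,inf}\kappa>0$. The medium is prescribed, so its gradients add only lower order terms to the moment equations.

Let $V_N$ be the polynomials of degree at most $N\ge1$ on the sphere. The moments and their equations are, for $q\in V_N$,

$$U[n](q)=\int_0^\infty\!\xi^3\langle qn\rangle\,d\xi,\qquad \partial_tU(q)+\nabla\cdot U(\Omega q)=P(q):=\int_0^\infty\!\xi^3\langle q\,\mathcal L(b-n)\rangle\,d\xi.\tag{2}$$

The energy density $E=U(1)$ is required to be finite. The two-moment model is $N=1$.

We call $U$ *realizable* if $U(q)>0$ for all nonzero $q\ge0$ in $V_N$. Every realizable $U$ is the moment vector of a maximum entropy distribution

$$n^{\rm ME}=1/(e^{\xi\alpha(\Omega)}-1),\qquad 0<\alpha\in V_N.\tag{3}$$

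Indeed, $\alpha$ minimizes $\frac{\pi^4}{45}\langle\alpha^{-3}\rangle+U(\alpha)$, which is strictly convex, coercive, and infinite when $\alpha$ has a zero.

With $s(n)=\ln\frac n{1+n}$, $\rho(n)=ds/dn=\frac1{n(1+n)}$, and

$$D(n,m)=(n-m)\big(s(n)-s(m)\big),$$

the total entropy production rate of Christen, Kassubek & Gati (2010) is

$$\dot S[n]=\int_0^\infty\xi^2\Phi[n]\,d\xi,\qquad \Phi[n]=\kappa\langle D(n,b)\rangle+\frac\sigma2\big\langle\langle p\,D(n,n')\rangle'\big\rangle.\tag{4}$$

Their closure evaluates fluxes and sources with the solution of

$$\mathcal S(U)=\inf\{\dot S[n]:\ U[n]=U\}.\tag{5}$$

This infimum is finite for realizable $U$, as the choice (3) shows. Below we use $s(b)=-\xi$ and the trapezoidal estimate

$$-s(n)\le\tfrac12\Big(\frac1n+\frac1{1+n}\Big).\tag{6}$$

## 3. Convexity and Uniqueness

### 3.1 Loss of Convexity

For continuous $\varphi>0$ and $R\to\infty$,

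$$\Phi[R\varphi]-\kappa\xi\big(R\langle\varphi\rangle-b\big)\ \longrightarrow\ -\kappa+\frac\sigma2\Big\langle\Big\langle p\,\frac{(\varphi-\varphi')^2}{\varphi\varphi'}\Big\rangle'\Big\rangle,\tag{7}$$

uniformly on compact frequency intervals in $(0,\infty)$. Take $\varphi=1+a(2+\mu)$ with $a\ge0$. For $\sigma>0$, the last term vanishes at $a=0$, is positive for $a>0$, and is bounded. It is thus not convex in $a$.

Limits of convex functions are convex. Hence *$\dot S$ is not convex if $\sigma>0$ on a frequency set of positive measure*, and the usual uniqueness argument is unavailable.

### 3.2 Hidden Convexity

We will now show that *$D(n,m)$ is jointly convex in $x=\ln(1+n)$ and $y=\ln(1+m)$.*

By symmetry we may assume $n\ge m$. Write $\hat n=1+n$, $\hat m=1+m$, and

$$d=n-m,\quad j=n+m,\quad Q=nm,\quad M=j+2Q,\quad \Delta=s(n)-s(m).$$

Differentiation gives

$$D_{xx}=\hat n\Big(\Delta+\frac j{n^2}\Big)>0,\qquad D_{yy}=\hat m\Big(\frac j{m^2}-\Delta\Big),\qquad D_{xy}=-\frac{M+d^2}{Q},$$

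and therefore

$$Q^2(D_{xx}D_{yy}-D_{xy}^2)=\hat n\hat m\big[j^2(1+\Delta d)-\Delta^2Q^2\big]-(M+d^2)^2.$$

The numbers $n\hat m$ and $m\hat n$ have sum $M$, difference $d$, and ratio $e^\Delta$. Their logarithmic mean lies between their geometric and arithmetic means, so

$$2d/M\le\Delta\le d/\sqrt{Q\hat n\hat m}.$$

With the identity $\hat n\hat mj^2=M^2+(j+Q)d^2$, we obtain

$$\begin{aligned}Q^2(D_{xx}D_{yy}-D_{xy}^2)&\ge\big[M^2+(j+Q)d^2\big]\Big(1+\frac{2d^2}M\Big)-Qd^2-(M+d^2)^2\\&=jd^2\Big(1+\frac{d^2}M\Big)\ge0.\end{aligned}$$

This proves the claim.

The constraints are nonlinear in $x$, but this does no harm. For a Lagrange parameter $\Lambda\in V_N$, the functional at a single frequency is

$$G=\Phi-\xi\langle\Lambda n\rangle=\kappa\langle ns\rangle-\kappa b\langle s\rangle+\xi\langle(\kappa-\Lambda)n\rangle+\frac\sigma2\langle\langle pD\rangle'\rangle-\kappa\xi b.\tag{8}$$

If $\Lambda\le\kappa$, every term is convex in $x$. Indeed, $n=e^x-1$ and $(-s)_{xx}=\hat n/n^2$, while $f(x):=ns(n)$ satisfies, by (6),

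$$f''(x)=\hat n\,(s+1/n)\ge1/(2n).\tag{9}$$

Section 3.4 shows that $\Lambda\le\kappa$ holds automatically.

### 3.3 The Distribution at a Single Frequency

Let $\max\Lambda<\kappa$, and let indices $1,2$ denote derivatives of $D(n,m)$ with respect to $n,m$. In $D_1(n,b)=s(n)+\xi+(n-b)\rho$, the last term has the sign of $s(n)+\xi$. Truncating $n$ to the range

$$\min(0,\min\Lambda)\le\frac\kappa\xi\big(s(n)+\xi\big)\le\max(0,\max\Lambda)\tag{10}$$

therefore does not increase $\kappa D(n,b)-\xi\Lambda n$. It does not increase $D(n,n')$ either.

The truncated functions $x$ form a closed, bounded, convex subset of $L^2$, on which $G$ is continuous and strongly convex. Hence $G$ has a unique minimizer $n^\Lambda$. It depends continuously on the coefficients, and so measurably on $\xi$. It obeys (10) and

$$\kappa D_1(n,b)+\sigma\langle p\,D_1(n,n')\rangle'=\xi\Lambda.\tag{11}$$

Linearization gives $H\delta n=\xi\,\delta\Lambda$, with the symmetric operator

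$$H\varphi=H_0\varphi-\sigma\big\langle p\,[\rho(n)+\rho(n')]\varphi'\big\rangle',\qquad H_0=\kappa D_{11}(n,b)+\sigma\langle pD_{11}(n,n')\rangle'.\tag{12}$$

Here $D_{11}(n,m)=(n+m+2nm)\rho(n)^2>0$. At a stationary point the second variation may be computed in $x$. Equation (9) thus yields

$$\langle\varphi H\varphi\rangle\ge\kappa\Big\langle\frac{\varphi^2}{2n(1+n)^2}\Big\rangle.\tag{13}$$

So $H$ is invertible on $L^2$, and also on $L^\infty$ because its integral kernel is bounded. By the implicit function theorem, $n^\Lambda$ depends smoothly on $\Lambda$.

Moreover, *$H^{-1}$ preserves positivity*. Let $H\varphi\ge0$, and split $\varphi=\varphi_+-\varphi_-$ into positive and negative parts. The kernel in (12) is nonpositive, so

$$\langle\varphi_-H\varphi_-\rangle\le\langle\varphi_-H\varphi_+\rangle\le0,$$

and $\varphi_-=0$. In particular, $n^\Lambda$ increases with $\Lambda$. For $\max\Lambda=\kappa_*$ we define $n^\Lambda$ as the increasing limit of $n^{\Lambda-\eta}$ for $\eta\downarrow0$.

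If $\Lambda\le(1-\eta)\kappa_*$ with $0<\eta<1$, then (10) gives $n^\Lambda\le1/(e^{\eta\xi}-1)$. Together with (13), this gives an integrable bound for $\xi^4\|H^{-1}\|$. The moments $U^\Lambda=U[n^\Lambda]$ and their fluxes are therefore continuously differentiable, with

$$\delta U(q)=\langle q\,\delta J\rangle,\qquad \delta J=\int_0^\infty\xi^3\delta n\,d\xi=\int_0^\infty\xi^4H^{-1}\delta\Lambda\,d\xi.\tag{14}$$

This Jacobian is positive definite. Hence $\Lambda\mapsto U^\Lambda$ maps the convex set $\{\max\Lambda<\kappa_*\}$ diffeomorphically onto an open set, whose elements we call *regular states*. Equilibrium, $\Lambda=0$, is regular.

### 3.4 The General Moment Problem

We can now prove the following statement.

**(A)** *For each realizable $U$, all minimizing sequences of (5) converge locally in measure to one and the same distribution $n^*$. It equals $n^\Lambda$ for some $\Lambda\in V_N$ with $\Lambda\le\kappa_*$, and*

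$$U(q)=U^\Lambda(q)+\int q\,d\gamma\qquad(q\in V_N),\tag{15}$$

*where $\gamma\ge0$ is a measure on the directions with $\Lambda=\kappa_*$. Conversely, every such representation has $n^\Lambda=n^*$. A minimizer exists if and only if $\gamma=0$, and it is then $n^*$.*

We first construct $\Lambda$, using an idea of Aumann & Perles (1965). Lyapunov's theorem states that the range of a finite-dimensional nonatomic vector measure is convex. Both $\dot S$ and $U$ are integrals over frequency. Given two distributions, any convex combination of their pairs $(\dot S,U)$ is thus obtained by using the first on a suitable frequency set and the second elsewhere.

Consequently, $\mathcal S$ is convex on the open realizable cone and has a subgradient $\Lambda$ at $U$. With $\mathcal G_\Lambda[n]=\dot S[n]-U[n](\Lambda)$, this means

$$\inf\mathcal G_\Lambda=\mathcal S(U)-U(\Lambda).\tag{16}$$

Suppose that $\max\Lambda>\kappa_*$. Take $n=R\varphi$, with $\varphi$ concentrated near the maximum, on a compact frequency set of positive measure where $\kappa$ is close to $\kappa_*$. Take $n=b$ elsewhere. Then (7) gives $\mathcal G_\Lambda\to-\infty$, contradicting (16). Hence $\Lambda\le\kappa_*$.

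Next, let $0<q\in V_N$ and $\eta>0$. The polynomial $\Lambda-\eta q$ is a subgradient at $U^{\Lambda-\eta q}$, and monotonicity of subgradients gives

$$U^{\Lambda-\eta q}(q)\le U(q).\tag{17}$$

As $\eta\downarrow0$, the distributions $n^{\Lambda-\eta q}$ thus increase to a limit $n$ of finite energy. By Fatou's lemma and monotone convergence, every competitor $\tilde n$ satisfies

$$\mathcal G_\Lambda[n]\le\liminf\mathcal G_{\Lambda-\eta q}[n^{\Lambda-\eta q}]\le\mathcal G_\Lambda[\tilde n].\tag{18}$$

So $n$ minimizes $\mathcal G_\Lambda$. Comparison with the midpoint $(x+\tilde x)/2$ gives, by Sect. 3.2,

$$\mathcal G_\Lambda[\tilde n]-\mathcal G_\Lambda[n]\ge\int_0^\infty\xi^2\kappa\Big\langle f(x)+f(\tilde x)-2f\Big(\frac{x+\tilde x}2\Big)\Big\rangle d\xi.$$

Since $f$ is strictly convex, all minimizing sequences of $\mathcal G_\Lambda$ converge to $n$ locally in measure. By (16), these include all minimizing sequences of (5). In particular, $n$ is independent of $q$ and equals $n^\Lambda$.

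By (17), $U-U^\Lambda$ is nonnegative on positive polynomials, so it is represented by a measure $\gamma\ge0$. Equation (16) becomes

$$\mathcal S(U)=\dot S[n^\Lambda]+\int\Lambda\,d\gamma.\tag{19}$$

To locate $\gamma$, apply (10) with the constant parameter $(1-\eta)\kappa_*$. For every $n>0$ it gives

$$\xi^2\big[\kappa D(n,b)-(1-\eta)\kappa_*\xi n\big]\ge-\kappa_*\xi^3/(e^{\eta\xi}-1).$$

Fatou's lemma therefore applies to $\dot S-(1-\eta)\kappa_*E$ along a minimizing sequence. Letting $\eta\downarrow0$, we find $\mathcal S(U)\ge\dot S[n^\Lambda]+\kappa_*\int d\gamma$. By (19), $\gamma$ is carried by $\{\Lambda=\kappa_*\}$.

For the converse, assume (15). Then $n^\Lambda$ minimizes $\mathcal G_\Lambda$, by (18). For a subgradient $\tilde\Lambda\le\kappa_*$ at $U$,

$$\mathcal S(U)\le U(\tilde\Lambda)+\mathcal G_{\tilde\Lambda}[n^\Lambda]\le\dot S[n^\Lambda]+\kappa_*\!\int\! d\gamma=U(\Lambda)+\inf\mathcal G_\Lambda\le\mathcal S(U).$$

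Thus $\Lambda$ satisfies (16), and $n^\Lambda=n^*$. The last assertion of (A) follows from (15) and (19). This completes the proof.

We call $\gamma$ the condensate. By (19), it costs $\kappa_*$ per unit energy however strong the scattering is, which suggests that scattering favors its formation.

## 4. The Critical Albedo

Consider isotropic scattering, $p=1$. Assume that $\kappa=\kappa_*$ and $\sigma=\sigma_\infty$ are constant above some frequency. This covers gray matter and both step spectra of Christen, Kassubek & Gati (2010). We will show:

**(B)** *Let $N\ge1$. If $\sigma_\infty\le\frac32\kappa_*$, that is, if the albedo $\sigma_\infty/(\kappa_*+\sigma_\infty)$ is at most $3/5$, every realizable state is regular. Otherwise there are realizable states for which (5) has no minimizer.*

With $\tau=\kappa+\sigma$, $g=\kappa b+\sigma\langle n\rangle$, and $\psi(n)=-s(n)-1/(1+n)$, Eq. (11) reads

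$$\tau\psi(n)+g\rho(n)=\xi(\kappa-\Lambda)-\sigma\langle s(n)\rangle.\tag{20}$$

At fixed $g$, the left hand side has the $n$-derivative $-H_0=-[\tau n+g(1+2n)]\rho^2$.

Fix a direction $\Omega_0$ and a number $a>0$. The variable $z=(1-\Omega\cdot\Omega_0)/2$ is uniformly distributed on $[0,1]$. We study $n=n^{\Lambda_a}$ for $\Lambda_a=\kappa_*-az$, and put $A=a\xi$.

By (6), $\psi\le\rho/2$. Equation (20) then gives $n^2\le(\tau/2+g)/(Az)$, whence

$$\langle n\rangle^2\le4\big(\tau/2+\kappa b+\sigma\langle n\rangle\big)/A.$$

This holds uniformly for the approximations $n^{\Lambda_a-\eta}$, so (20) passes to the limit. It also shows that $\langle n\rangle=O(1/\xi)$ for $\xi\to0$ and $\langle n\rangle\to0$ for $\xi\to\infty$. Only high frequencies can thus make the energy infinite.

If $\sigma_\infty=0$, then $\psi(n)\le1$ for $z\le\kappa/A$ and large $\xi$. Hence $\langle n\rangle\ge{\rm const}/\xi$, and the energy is infinite.

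Let now $\sigma=\sigma_\infty>0$ and $A\to\infty$. Jensen's inequality gives $-\langle s(n)\rangle\ge-s(\langle n\rangle)\to\infty$, so $n\to0$ uniformly by (20). The ratio $r=n/g$ decreases from $r_0$ at $z=0$ to $r_1$ at $z=1$. Evaluating (20) at $z=0$, subtracting this from its value at $z$, and integrating $A\,dz=-H_0\,dn$, we obtain respectively

$$-\kappa\ln g=\tau\ln r_0-1/r_0-\sigma\langle\ln r\rangle+O(1),\tag{21}$$

$$1/r-1/r_0+\tau\ln(r_0/r)=Az+O(1),\tag{22}$$

$$A\langle r\rangle=(1+o(1))\big[\tau(r_0-r_1)+\ln(r_0/r_1)\big].\tag{23}$$

Since $\sigma r_1\le\sigma\langle r\rangle=1-\kappa b/g\le1$, Eq. (23) gives $r_0=O(A)$. Equation (22) gives $1/r\le1/r_0+2A$, and thus $-\langle\ln r\rangle\le\ln(2A)+1/(2Ar_0)$. Insertion in (21) yields

$$-\kappa\ln g\le(\tau+\sigma)\ln A+O(1).\tag{24}$$

So $g$ decays at most like a power, whereas $b$ decays exponentially. It follows that $\langle r\rangle\to1/\sigma$. Then $r_0$ is bounded below, and $|\ln r|=O(\ln A)$ uniformly.

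Now (23) shows that $r_0$ is of exact order $A$. Equation (22) gives $1/r=Az+O(\ln A)$. Splitting the average at $z=A^{-1/2}$, we find $-\langle\ln r\rangle=\ln A+O(1)$. Therefore (24) is an equality, and, up to factors bounded above and below,

$$\langle n\rangle\asymp\xi^{-1-2\sigma_\infty/\kappa_*}.\tag{25}$$

The energy of $n^{\Lambda_a}$ is thus infinite exactly when $\sigma_\infty\le\frac32\kappa_*$.

In that case, suppose that the polynomial $\Lambda$ in (A) reaches $\kappa_*$ at some $\Omega_0$. Its gradient vanishes there, so $\Lambda\ge\Lambda_a$ for some $a$. Then $n^\Lambda\ge n^{\Lambda_a}$ has infinite energy, contradicting (15). Every realizable state is therefore regular.

In the opposite case, $U(q)=U^{\Lambda_a}(q)+\gamma_0q(\Omega_0)$ is realizable for each $\gamma_0>0$. By (A) it has no minimizer. This proves (B).

## 5. Hyperbolicity of the Moment Equations

By (14), $w$ is a characteristic velocity along the unit vector $\mathbf e$ if some $\delta\Lambda\ne0$ satisfies

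$$\langle q\,(\mathbf e\cdot\Omega-w)\,\delta J\rangle=0\qquad\text{for all }q\in V_N.\tag{26}$$

The three subsections prove the three parts of the following statement.

**(C)** *On regular states, the closed equations have these properties.*

1. *Without scattering, they are symmetric hyperbolic with $|w|<1$, for every $N$ and every absorption spectrum.*
2. *For $N=1$ in plane geometry, they are strictly hyperbolic for all spectra and phase functions.*
3. *For gray matter with isotropic scattering, any $\sigma>0$, and any even $N\ge6$, the three-dimensional system has nonreal characteristic velocities at states arbitrarily close to equilibrium.*

### 5.1 Matter without Scattering

For $\sigma\equiv0$ one has $\delta J=W\delta\Lambda$, with $W=\int\xi^4H_0^{-1}d\xi>0$. The argument of Levermore (1996) then applies. In the variable $\Lambda$, the matrices multiplying the time and space derivatives are $\langle Wq\tilde q\rangle$ and $\langle W\Omega_iq\tilde q\rangle$. All are symmetric, and the first is positive definite. Each velocity has the form $\langle W\,\mathbf e\cdot\Omega\,q^2\rangle/\langle Wq^2\rangle$ and lies in $(-1,1)$.

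### 5.2 Two Moments in Plane Geometry

Let $F=U(\mu)$ and $\Pi=U(\mu^2)=\chi E$, where $\chi$ is the Eddington factor. The relation $\delta\Pi=\Pi_E\delta E+\Pi_F\delta F$ means $\langle(\mu^2-\Pi_F\mu-\Pi_E)\delta J\rangle=0$.

Choose $\delta\Lambda=1$. By Sect. 3.3, $\delta J$ is then nonnegative and nonzero. Completing the square gives

$$\Pi_F^2+4\Pi_E=\frac{\langle(2\mu-\Pi_F)^2\,\delta J\rangle}{\langle\delta J\rangle}>0.\tag{27}$$

This is the hyperbolicity condition formulated by Christen, Kassubek & Gati (2010). By (B), it holds for their gray and step spectra in the whole range $|F|<E$.

### 5.3 Higher Moments with Scattering

We choose the length unit such that $2\tau=1$. With polar angles $(\theta,\phi)$, $k=N-2$, and $Y=\sin^k\theta\cos k\phi$, consider

$$\Lambda=\varepsilon\Lambda_1+\varepsilon^2(a_1\mu^3+a_2\mu Y),\qquad\Lambda_1=\mu+\mu^2Y.\tag{28}$$

The real constants $a_1,a_2$ will be chosen at the end. We first expand $\delta J$ and then perturb a double eigenvalue.

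By (20), $n$ depends on the direction only through $y=\Lambda(\Omega)$, with $\partial_yn=\xi/H_0$. Equation (12) gives

$$H_0\delta n=\xi\delta\Lambda+\sigma\langle\rho\,\delta n\rangle+\sigma\rho\langle\delta n\rangle.$$

Frequency integration leads to

$$\delta J=W(\Lambda)\big[\delta\Lambda+\Theta(\Lambda)\big],\qquad W(y)=\int\xi^3\partial_yn\,d\xi,\tag{29}$$

where the function $\Theta(y)$ depends linearly on $\delta\Lambda$.

These integrals may be differentiated twice in $y$, and the limit $\varepsilon\to0$ may be taken inside them. Indeed, (10) gives $|s(n)+\xi|\le C\varepsilon\xi$, and (13) bounds $\delta n$. Each $y$-derivative costs at most a constant times $\xi/(nH_0)\le C(1+\xi)$. For small $\varepsilon$, all integrands are then bounded by $Ce^{-\xi/2}$.

At $\varepsilon=0$, put $\beta=b(1+b)$. Averaging the equation for $\delta n$ gives $\langle\delta n\rangle=\xi\beta\langle\delta\Lambda\rangle/(2\kappa)$, so that

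$$\Theta(y)=\frac\sigma{2\kappa}\langle\delta\Lambda\rangle\Big(1+\frac{\tilde W(y)}{W(y)}\Big),\qquad\tilde W(y)=\int\xi^3\beta\,\partial_ys\,d\xi.$$

Let $e=s(n)+\xi$, $b_1=1+2b$, and $b_2=1+6\beta$. Then

$$n=b+\beta\big(e+b_1e^2/2+b_2e^3/6+\dots\big),$$

and the equation $\tau D_1(n,b)=\xi y$ reads $\xi y=e-b_1e^2/4+e^3/12+\dots$. Inversion, with $3b_1^2=2b_2+1$, gives

$$\partial_ys=\xi\Big[1+\tfrac12b_1\xi y+\big(\tfrac14b_2-\tfrac18\big)\xi^2y^2+\dots\Big],$$

$$\partial_yn=\xi\beta\Big[1+\tfrac32b_1\xi y+\big(\tfrac54b_2+\tfrac18\big)\xi^2y^2+\dots\Big].$$

This carries the expansion of Christen & Kassubek (2009) one order further.

Now $\partial_\xi\beta=-\beta b_1$ and $\partial_\xi^2\beta=\beta b_2$. With the weight $\xi^4\beta$, integration by parts gives the means $5$ and $30$ for $\xi b_1$ and $\xi^2b_2$. The mean of $\xi^2$ is $30\zeta(6)/\zeta(4)=20\pi^2/7$. Hence

$$\frac{W}{W(0)}=1+\frac{15}2y+\Big(\frac{75}2+\frac{5\pi^2}{14}\Big)y^2+\dots,\qquad\frac{\tilde W}W=1-5y+\Big(\frac{15}2-\frac{5\pi^2}7\Big)y^2+\dots$$

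For small $\varepsilon$ we may replace the unknown $\delta\Lambda$ by $u=\delta\Lambda+\Theta(0)+\Theta'(0)\Lambda\in V_N$. In the limit, this map only multiplies the mean of $\delta\Lambda$ by $\tau/\kappa$, so it is invertible. Equation (29) becomes

$$\delta J=W(\Lambda)\big[u+\varepsilon^2\Gamma\Lambda_1^2\langle u\rangle+o(\varepsilon^2)\|u\|\big],\qquad\Gamma=\frac\sigma{2\tau}\Big(\frac{15}2-\frac{5\pi^2}7\Big)\ne0.\tag{30}$$

Take $\mathbf e\cdot\Omega=\mu$. By symmetry, (26) can be restricted to polynomials invariant under $\phi\to-\phi$ and $\phi\to\phi+2\pi/k$. Since $2k>N$, only the azimuthal orders $m=0$ and $m=k$ remain.

At equilibrium, the velocities of order $m$ are the zeros of the $m$-th derivative of the Legendre polynomial $P_{N+1}$, which are simple. As $N$ and $k$ are even, $w=0$ is a double eigenvalue. Its orthonormal eigenvectors are

$$v_0\propto P_{N+1}(\mu)/\mu,\qquad v_k\propto\big[(2N+1)\mu^2-3\big]Y.$$

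Both $\mu v_m$ are spherical harmonics of degree $l=N+1$.

The term $Wu$ in (30) alone defines a symmetric eigenvalue problem. We reduce it to its two-dimensional invariant subspace near $w=0$, in a basis that is orthonormal for the weight $W/W(0)$ and tends to $v_0,v_k$ (cf. Kato (1966), Ch. II). The remaining terms are $O(\varepsilon^2)$, so to this order only their compression to that subspace matters. The two small velocities are thus the eigenvalues of

$$\begin{aligned}\varepsilon\omega_\varepsilon\langle\mu\Lambda_1v_iv_j\rangle+\varepsilon^2\Big[&K_{ij}+\tfrac{15}2a_1\langle\mu^4v_iv_j\rangle+\tfrac{15}2a_2\langle\mu^2Yv_iv_j\rangle\\&+\Gamma\langle\mu\Lambda_1^2v_i\rangle\langle v_j\rangle\Big]+o(\varepsilon^2).\end{aligned}\tag{31}$$

Here $\omega_\varepsilon=W'(0)/W(0)\to15/2$. The matrix $K$ collects the symmetric problem's terms quadratic in $\Lambda_1$; it is symmetric and independent of $a_1,a_2$. We examine the other four matrices in turn.

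*The first is a multiple of the identity.* By parity it equals $\langle\mu^2v_iv_j\rangle$, which is diagonal. Extend $v=v_m$ to a homogeneous polynomial of degree $N$, so that $Z=x_3v$ is harmonic. On the sphere, $\mu Z-\partial_3Z/(2l+1)$ is a harmonic of degree $l+1$. Consequently,

$$(2l+1)\langle\mu^2v^2\rangle=\langle v\,\partial_3Z\rangle=\langle v^2\rangle+\langle Z\,\partial_3v\rangle=1.$$

*The second is diagonal with distinct entries.* The standard formula for the mean of $\mu^2$ in a spherical harmonic gives

$$\langle\mu^4v_m^2\rangle=\frac{2l(l+1)-1-2m^2}{(2l-1)(2l+1)(2l+3)}.$$

*The third is off-diagonal and nonzero.* Its diagonal vanishes on integration over $\phi$. Define $I_j=\int_{-1}^1P_{N+1}'''(1-\mu^2)^{3+j}d\mu$. By Rodrigues' formula, $\mu v_kY$ averaged over $\phi$ is proportional to $\partial_\mu^3(1-\mu^2)^{k+3}$. The off-diagonal entry is therefore a nonzero multiple of $I_k$.

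The polynomial $P'''_{N+1}$ is the orthogonal polynomial of degree $k$ for the weight $(1-\mu^2)^3$, so $I_{k/2}\neq0$. Testing its Gegenbauer equation with $(1-\mu^2)^j$ gives

$$\big[2j(2j+7)-k(k+7)\big]I_j=4j(j+3)I_{j-1}.$$

Hence $I_k\ne0$.

*The fourth is not symmetric.* Its $(0,k)$ entry vanishes because $\langle v_k\rangle=0$. Its $(k,0)$ entry is $2\Gamma\langle\mu v_k\,\mu^3Y\rangle\langle v_0\rangle$. The first average pairs a cubic orthogonal polynomial with $\mu^3$ and is nonzero. The second is nonzero because orthogonality of $P_{N+1}$ gives $1=\langle v_0^2\rangle=v_0(0)\langle v_0\rangle$.

The second and third matrices, together with the identity, span all symmetric $2\times2$ matrices. We can thus choose $a_1,a_2$ so that the symmetric part of the bracket in (31) is a multiple of the identity. Its antisymmetric part is nonzero. The two velocities then have imaginary parts $\pm C\varepsilon^2+o(\varepsilon^2)$ with $C>0$. This proves (C).

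## 6. A Hyperbolic Closure for Arbitrary Scattering

Hyperbolicity depends only on the moments up to degree $N+1$, whereas the mean absorption coefficients depend on the spectrum. Statement (A) allows us to treat the two separately. For realizable $U$ of order $N$, proceed as follows.

1. Extend $U$ to degree $N+1$ by the moments of the distribution (3). This fixes the fluxes.
2. Apply (A) at order $N+1$ to the extended moments. Compute sources $\tilde P$ from $n^*$ and the condensate, if any, which is assigned to one frequency fixed in advance. Since $\mathcal L$ maps $V_N$ into itself, only the moments of $\gamma$ enter, and these are unique.
3. Put $P=(1-\vartheta)\tilde P+\vartheta P^{\rm ME}$. Here $P^{\rm ME}$ are the sources of (3), and $\vartheta$ is the smallest number in $[0,1]$ with $P(\alpha-1)\ge0$.

The limiter in the last step is well defined, because $P^{\rm ME}(\alpha-1)=\dot S[n^{\rm ME}]\ge0$. We will show:

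**(D)** *For all $N$ and all media of Sect. 2, this closure is defined for every realizable state and is symmetric hyperbolic with $|w|<1$. Its smooth solutions obey the second law. It yields the Rosseland means near equilibrium and the Planck mean for $E\to0$.*

The fluxes are those of (3), for which $\delta J\propto-\alpha^{-5}\delta\alpha$. The argument of Sect. 5.1 gives hyperbolicity and the velocity bound.

Choosing $q=\alpha$ in (2) gives the entropy balance of the distribution (3), with source $P(\alpha)$ (cf. Levermore (1996)). In our units, matter gains entropy at the rate $-P(1)$. The total rate is $P(\alpha-1)\ge0$.

Near equilibrium the extended state is regular, and its harmonic moments of degree $N+1$ are of second order. At equilibrium, (12) gives $H=2\mathcal L/\beta$, and thus $\delta n=\frac12\xi\beta\mathcal L^{-1}\delta\Lambda$. On harmonics of degree $l$, the operator $\mathcal L$ has the eigenvalue $\kappa+\sigma(1-p_l)$, where $p_l=\langle pP_l(\Omega\cdot\Omega')\rangle'$. Under $\tilde P$, the moments of degree $l$ therefore relax at the rate

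$$\kappa_l^{\rm(eff)}=\frac{\int\xi^4\beta\,d\xi}{\int\xi^4\beta\,[\kappa+\sigma(1-p_l)]^{-1}d\xi}.\tag{32}$$

This is the Rosseland mean. To leading order, $\tilde P(\alpha-1)$ is a positive definite quadratic form with the coefficients (32). Hence $\vartheta=0$ near equilibrium, and (32) also holds for $P$.

Finally, since $\kappa$ is bounded, $P(1)=\int\xi^3\kappa b\,d\xi+O(E)$ for any $\vartheta$. This is the Planck limit, and (D) is proved.

## 7. Summary and Conclusion

The entropy production rate of scattered photons is not convex, but its Lagrange functional is convex in $\ln(1+n)$. From this we obtained the following results.

- The closure selects a unique distribution for general spectra, phase functions, and numbers of moments. The only obstruction to a minimizer is a condensate.
- In gray matter with isotropic scattering, condensates occur if and only if the albedo exceeds $3/5$, at every order $N\ge1$.
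- On regular states, the equations are hyperbolic at all orders without scattering, and for two moments in plane geometry with any scattering.
- Any gray isotropic scattering destroys hyperbolicity arbitrarily near equilibrium at every even order $N\ge6$.
- Constraining the fluxes and limiting the sources gives a closure that combines global hyperbolicity and the second law with the Rosseland and Planck means.

For the unmodified closure with scattering, we have not decided hyperbolicity in three dimensions at the remaining orders, including $N=1$. Nor have we shown that both velocities in Sect. 5.2 stay below the speed of light. The accuracy of the modified closure between the two limits remains to be tested against solutions of the transfer equation.

## References

- Abdelmalik, M. R. A., Cai, Z. & Pichard, T. (2023). arXiv:2304.01758.
- Aumann, R. J. & Perles, M. (1965). *J. Math. Anal. Appl.* 11, 488.
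- Borwein, J. M. & Lewis, A. S. (1993). *SIAM J. Optim.* 3, 248.
- Caflisch, R. E. & Levermore, C. D. (1986). *Phys. Fluids* 29, 748.
- Cai, Z., Fan, Y. & Li, R. (2014). arXiv:1401.7523.
- Christen, T. & Kassubek, F. (2009). *J. Quant. Spectrosc. Radiat. Transfer* 110, 452; arXiv:0812.3321.
- Christen, T. & Kassubek, F. (2014). *J. Phys. D* 47, 363001.
- Christen, T., Kassubek, F. & Gati, R. (2010). arXiv:1009.3131.
- Junk, M. (1998). *J. Stat. Phys.* 93, 1143.
- Kato, T. (1966). *Perturbation Theory for Linear Operators*. Springer.
- Kim, B. & Lin, G. (2026). arXiv:2612.02853.
- Kohler, M. (1948). *Z. Phys.* 124, 772.
- Levermore, C. D. (1996). *J. Stat. Phys.* 83, 1021.
- Monreal, P. & Frank, M. (2008). arXiv:0812.3063.
- Struchtrup, H. (1997). *Ann. Phys.* 257, 111.
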